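\documentclass[11pt]{article}

\title{Transitive sets of real mutually unbiased bases,
Kerdock-like codes and orthogonal spreads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Aut}{\mathop{\rm Aut}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Pf}{\mathop{\rm Pf}\nolimits}

\begin{document}

\maketitle

\begin{abstract}
Abdukhalikov, Bannai and Suda asked whether every maximal set of mutually
unbiased bases in $\mathbb{R}^N$ comes from a Kerdock code, and whether $N$ must
be a power of 2. We prove an analogue of Wagner's theorem on affine planes:
if $N$ is a power of 2, then every maximal set whose symmetry group is transitive
on its vectors comes from a Kerdock code. If there is a solvable transitive group,
the same holds with no assumption on $N$. We also show that the related 3-class
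association scheme on $N^2/4$ points can exist only for $N=4$ or $16\mid N$,
and that an abelian scheme with these parameters exists only if $N$ is a power
of 4.
\end{abstract}


\section{Introduction}

The space $\mathbb{R}^N$ contains at most $N/2+1$ mutually unbiased bases (MUB).
For $N=2^{m+1}$, $m$ odd, this bound is attained by means of Kerdock codes or,
equivalently, orthogonal spreads \cite{Cal}. Abdukhalikov, Bannai and Suda
\cite{Abd} attached three association schemes $X$, $Z$, $Y$ to an arbitrary
maximal set of real MUB, and proposed them as candidates for universally optimal
configurations. The largest one, $X$, consists of the basis vectors and their
negatives. Cohn, de Laat and Leijenhorst \cite{Cohn} have since proved that $X$ is
universally optimal for $N=16$ and is an optimal spherical code for
$N=64$, $256$, $1024$.

Maximal sets of real MUB correspond to Kerdock-like codes, that is, binary codes
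of length $N$ with $N^2$ words and nonzero distances $(N\pm\sqrt N)/2$, $N/2$, $N$.
Two questions were left open in \cite{Abd}. Is every Kerdock-like code a Kerdock
code? Must $N$ have the form $2^{m+1}$? It is known that $N=4$ or $N$ is a square
divisible by 16 \cite{Boy}, and that the code is unique for $N=16$ \cite{Sno}.
Phelps \cite{Phe} found by enumeration that the Kerdock code of length 64 is
unique. Existence is undecided already for $N=144$ \cite{McN}. For the known
constructions and their relation to affine planes see \cite{Kan,Kan2}.

We study these questions for configurations $X$ with a transitive symmetry group.
The model is the theorem of Wagner \cite{Wag} that a finite line-transitive affine
plane is a translation plane. Our main result (Theorem \ref{main}) is that a
transitive $X$ comes from a Kerdock code in each of the following two cases:
$N$ is a power of 2, or some transitive group has a solvable normal subgroup not
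contained in $\{\pm I\}$. The first case settles the first question for all
transitive configurations in the dimensions where Kerdock codes exist. The second
settles both questions for solvable groups. No group of translations is assumed,
and the proof does not use the classification of finite simple groups.

The proof has three steps. First we show that a Kerdock-like code contained in
the second order Reed-Muller code is a Kerdock code (Proposition \ref{rm}). The
rank argument here is of the kind used for ovoids by Blokhuis and Moorhouse
\cite{Blo}. Next we show that, for a configuration which is transitive on the
bases, a single symmetry of a special type is enough to force the code into the
Reed-Muller code (Theorem \ref{elation}). We call such a symmetry an elation, since
this step corresponds to Gleason's lemma on elation groups of equal order
\cite{Gle}. Finally we produce an elation by means of a trace formula.

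In the last section we consider the scheme $Y$ of size $N^2/4$, without assuming
that it comes from MUB. Its intersection numbers are integers whenever $\sqrt N$
is even. We exclude all $N>4$ with $\sqrt N\equiv 2 \pmod 4$, and we prove that the
abelian schemes constructed in \cite{Abd} realize all possible orders of abelian
schemes with these parameters for $N>4$ (Theorem \ref{scheme}).

We do not answer the two questions of \cite{Abd} without a hypothesis of symmetry,
and we prove nothing new about universal optimality. For transitive
configurations one case remains open; it is described in the remarks at the end.


\section{Kerdock-like codes and Reed-Muller codes}
\label{codes}

In this section we fix the notation and prove a criterion for a Kerdock-like code
to be a Kerdock code.

Let $M$ be the union of $n=N/2+1$ mutually unbiased bases of $V=\mathbb{R}^N$,
$N\geq 4$, and let $X=M\cup(-M)$. The number $r=\sqrt N$ is an even integer, so
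$n$ is odd. We rescale the vectors so that $(x,x)=r$. Then $(x,y)=\pm1$ for vectors
$x$, $y$ from different bases, and for every basis $B$ we have
\begin{equation}
\label{parseval}
\sum_{w\in B}(w,u)(w,v)=r(u,v),\qquad u,v\in V.
\end{equation}
By a basis we always mean one of these $n$ bases, taken up to signs, and by a line
we mean a line spanned by a vector of $X$.

Fix a basis $B$. Each vector $x\in X$ outside $\pm B$ defines a binary word $f$ by
$(x,e)=(-1)^{f(e)}$, $e\in B$. These $N^2$ words form a Kerdock-like code, and every
Kerdock-like code arises in this way \cite{Abd,Cal}. Reordering $B$ or changing
signs in $B$ gives an equivalent code.

Recall that for $N=2^{m+1}$, $m$ odd, a Kerdock code is a union of $2^m$ cosets of
$RM(1,m+1)$ in $RM(2,m+1)$ such that the alternating forms of any two of the cosets
have a non-singular difference. We call $X$ a {\em Kerdock configuration} if one of
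its codes is equivalent to a Kerdock code. By \cite{Cal} these are exactly the
configurations defined by orthogonal spreads, and then all the codes of $X$ are
equivalent to Kerdock codes.

\begin{proposition}
\label{rm}
A Kerdock-like code $C$ of length $N=2^{m+1}$ which is contained in $RM(2,m+1)$
is a Kerdock code.
\end{proposition}

{\em Proof}. For $f\in C$ let $A_f$ be the matrix of the alternating form of $f$.
The sum $\sum_v(-1)^{f(v)+f'(v)}$ equals $\pm r$ if and only if $A_f+A_{f'}$ is
non-singular. Hence the Pfaffian $\Pf(A_f+A_{f'})\in\mathbb{F}_2$ is 1 if $f$ and
$f'$ come from different bases, and is 0 if they come from the same basis.

For an alternating matrix $A$ let $\sigma(A)$ be the vector of the Pfaffians
$\Pf(A_S)$ of its principal submatrices, where $S$ runs over the $N/2$ subsets of
$\{1,\dots,m+1\}$ of even size. Over $\mathbb{F}_2$ we have
$$\Pf(A+A')=\sum_S \Pf(A_S)\Pf(A'_{S^c})=\langle\sigma(A),\sigma(A')\rangle,$$
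where $\langle\ ,\ \rangle$ is a non-singular bilinear form on $\mathbb{F}_2^{N/2}$.

Choose words $f_1,\dots,f_{N/2}$, one from each of the bases that make up $C$.
The Gram matrix of the vectors $\sigma(A_{f_i})$ has zeros on the diagonal and ones
elsewhere. It has even order, so it is non-singular, and these vectors span
$\mathbb{F}_2^{N/2}$. If $f$ comes from the same basis as $f_i$, then $\sigma(A_f)$
and $\sigma(A_{f_i})$ have the same products with all the $\sigma(A_{f_j})$.
Therefore $\sigma(A_f)=\sigma(A_{f_i})$, and the coordinates with $|S|=2$ give
$A_f=A_{f_i}$. So the $2N$ words of this basis fill the coset $f_i+RM(1,m+1)$.
$\Box$

\medskip

For $N=4$ every word lies in $RM(2,2)$. For $N=16$ the code is the
Nordstrom-Robinson code \cite{Sno}. So $X$ is a Kerdock configuration for
$N\leq 16$. For $N>16$ we have $4\mid r$ by \cite{Boy} (this also follows from
Theorem \ref{scheme}~a), whose proof is independent of the other sections).


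\section{Automorphisms and elations}
\label{auto}

In this section we study the finite group $\Aut(X)$ of orthogonal transformations
preserving $X$. It permutes the bases. Let $K$ be the normal subgroup consisting of
the elements that leave every basis invariant. An {\em elation} is an element of
$K$ of order 2 other than $-I$.

\begin{theorem}
\label{elation}
Suppose that $\Aut(X)$ is transitive on the bases and contains an elation.
Then $X$ is a Kerdock configuration. In particular, $N=2^{m+1}$ with $m$ odd.
\end{theorem}

By Lemmas \ref{trace} and \ref{kernel} below, for $N>16$ an elation exists if and
only if one of the codes $C$ of $X$ satisfies $C+k=C$ for some word $k$ of
weight $N/2$.

\medskip

We begin with the action on the space ${\rm Sym}$ of symmetric matrices, equipped
with the inner product $\tr AA'$. For a basis $B$ let $D_B$ be the space of
traceless matrices which are diagonal with respect to $B$. It is spanned by the
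matrices $xx^T-r^{-1}I$, $x\in B$. The inner product of two such matrices is
$(x,y)^2-1$, so the spaces $D_B$ are pairwise orthogonal. Since
$1+n(N-1)=N(N+1)/2$, we get
\begin{equation}
\label{decomp}
{\rm Sym}=\langle I\rangle\oplus\bigoplus_B D_B .
\end{equation}
Consequently, for all $A,A'\in{\rm Sym}$,
\begin{equation}
\label{design}
\sum_{w\in M}(w,Aw)(w,A'w)=N\Bigl(\tr AA'+\frac12\tr A\,\tr A'\Bigr).
\end{equation}

For $g\in\Aut(X)$ put $\chi(g)=\tr g$. If $g$ leaves $B$ invariant, let
$\varphi_B(g)$ be the number of lines of $B$ fixed by $g$. Note that $\chi(g)$ is
then the sum of the eigenvalues $\pm1$ of $g$ on these lines.

\begin{lemma}
\label{trace}
Let $g\in\Aut(X)$.

a) Summing over the $g$-invariant bases, we have
\begin{equation}
\label{formula}
\frac{\chi(g)^2+\chi(g^2)}{2}=1+\sum_B(\varphi_B(g)-1).
\end{equation}

b) If $g$ fixes lines in two different bases, then it has the same eigenvalue on
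all of its fixed lines, and $\varphi_B(g)=|\chi(g)|>0$ for every $g$-invariant
basis $B$.

c) If $g^2=-I$, then $g\in K$. If $g^2=I$, then $g$ fixes a line.

d) If $g$ is diagonal with respect to one of the bases and $\chi(g)=0$, then
$g\in K$.
\end{lemma}

{\em Proof}. a) Both sides are the trace of $g$ on (\ref{decomp}).

b) Eigenvectors of $g$ with the eigenvalues $1$ and $-1$ are orthogonal, while
vectors from different bases are not.

c) If $g^2=-I$, then $\chi(g)=0$ and no line is fixed. So (\ref{formula}) says that
the number of invariant bases is $N/2+1$. If $g^2=I$, the left side of
(\ref{formula}) is at least $N/2>1$.

d) The left side of (\ref{formula}) is $N/2$, and the given basis contributes $N-1$
to the sum. Each of the other $N/2$ bases contributes at least $-1$, so all of them
must be invariant.
$\Box$

\begin{lemma}
\label{kernel}
Let $N>16$.

a) An element $g\in K$, $g\neq\pm I$, fixes lines in at most one basis, and
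$\chi(g)=0$.

b) An elation is diagonal with respect to one basis and fixes no line of any other
basis.

c) $K$ is a 2-group. If there are no elations, then $K$ is $\{\pm I\}$, a cyclic
group of order 4, or a quaternion group of order 8.
\end{lemma}

{\em Proof}. a) Suppose that $g$ fixes the lines of two vectors $x$, $y$ from
different bases. Replacing $g$ by $-g$ if necessary, and then by a power, we may
assume that $gx=x$, $gy=y$ and that $g$ has prime order. By Lemma \ref{trace} b),
every basis has exactly $\chi=\chi(g)$ fixed lines, all with eigenvalue 1, and
$\chi<N$. If $g$ has odd order, then $\chi(g^2)=\chi$, and (\ref{formula}) becomes
$(\chi-1)(\chi-N)=0$. If $g$ has order 2, it becomes $(\chi-2)(\chi-N)=0$.
So $\chi=1$ in the first case and $\chi=2$ in the second.

For a basis $B$ let $s_B$ be the sum of $(w,x)(w,y)$ over the fixed vectors
$w\in B$. Apply (\ref{design}) to $A=(xy^T+yx^T)/2$ and $A'=(g+g^T)/2$. Since
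$(w,gw)$ is $r$ for fixed $w$ and 0 for the other $w\in M$, we obtain
$\sum_B s_B=\frac r2(\chi+2)(x,y)$. The bases of $x$ and $y$ contribute $r(x,y)$
each. Hence the sum over the remaining $N/2-1$ bases is
\begin{equation}
\label{rest}
{\sum_B}'\, s_B=\frac r2(\chi-2)(x,y).
\end{equation}
The number of terms is odd. If $\chi=1$, each term is $\pm1$, but the right side is
even because $4\mid r$. Let $\chi=2$. In each of the remaining bases the lines that
are not fixed form $(N-2)/2$ pairs, an odd number, and each pair contributes $\pm2$
to $\sum_{w\in B}(w,x)(w,y)=r(x,y)$. So every term of (\ref{rest}) is congruent to 2
modulo 4, whereas the right side is 0. Both cases are impossible.

Thus some basis has no fixed line, and $\chi(g)=0$.

b), c) For $g\in K$, $g\neq\pm I$, formula (\ref{formula}) now says that $g$ fixes
exactly $(N+\chi(g^2))/2$ lines, all in the same basis. For $g^2=I$ this proves b).
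If $g^2\neq\pm I$, then $g$ fixes exactly $N/2$ lines. This excludes elements of odd
order, which would have trace $N/2$, and elements with $g^4=-I$, which fix no line.
So $K$ is a 2-group. If there are no elations, it has only one involution and no
element of order 8.
$\Box$

\medskip

{\em Proof of Theorem \ref{elation}}. We may assume that $N>16$. Let $K_B$ be the
group of the elements of $K$ which are diagonal with respect to $B$. It is
elementary abelian and normal in $K$. For $B\neq B'$ we have
$[K_B,K_{B'}]\subseteq K_B\cap K_{B'}=\{\pm I\}$. Let $E$ be generated by all the
$K_B$, and let a bar denote images modulo $\pm I$. Then $\overline E$ is a vector
space over $\mathbb{F}_2$, and $g^2=(-1)^{Q(\overline g)}I$ defines a quadratic form
$Q$ on it. By Lemma \ref{kernel} b), every nonzero singular vector lies in exactly
one of the totally singular subspaces $\overline{K}_B$. By transitivity these
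subspaces have the same dimension $j\geq1$.

A totally singular subspace of dimension $d$ lifts to an elementary abelian group of
order $2^d$. All its nonidentity elements have trace 0, so $2^d$ divides $N$.

The singular vectors in the radical of the bilinear form of $Q$ form a subspace $R$
which is invariant under $\Aut(X)$. If $R\neq0$, it meets all the $\overline K_B$
in subspaces of the same positive dimension, so $n$ divides $|R|-1$. As $|R|$
divides $N$, this forces $|R|=N$. Then $n$ divides $2n-3$, which is false.
Hence $R=0$.

Let $w$ be the Witt index of $Q$. Then $\dim\overline E=2w+\kappa$ with
$\kappa\in\{0,1,2\}$, and counting the nonzero singular vectors gives
\begin{equation}
\label{count}
(2^w-1)(2^{w+\kappa-1}+1)=(N/2+1)(2^j-1).
\end{equation}
Since $2^w\mid N$, reduction modulo $2^{w-1}$ shows that $j\geq w-1$. If $j=w-1$,
then $2^{w-1}-1$ divides $2^{w+\kappa-1}+1$, hence divides $2^\kappa+1$. So $w=2$,
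or $w=3$ and $\kappa=1$, and (\ref{count}) gives $N\in\{16,28,52,40\}$. None of these
is a square greater than 16. Therefore $j=w$ and $N=2^{w+\kappa}$. Put
$m+1=w+\kappa$.

Fix a basis $B$. The elements of $E$ outside $K_B$ fix no line of $B$, and
$|E/K_B|=N$. So $E/K_B$ acts regularly on the lines of $B$. Choose $e\in B$ and
elements $g_1,\dots,g_{m+1}\in E$ which generate $E/K_B$, and put
$$e_v=g_1^{v_1}\cdots g_{m+1}^{v_{m+1}}e,\qquad v\in\mathbb{F}_2^{m+1}.$$
Up to signs these are the vectors of $B$. All squares and commutators in $E$ are
$\pm I$. Hence every $g\in E$ acts by
$$ge_v=(-1)^{\ell_g(v)}e_{v+a_g},$$
where $\ell_g$ is an affine function, and $g\mapsto a_g$ is a homomorphism with
kernel $K_B$.

Let $x$ belong to another basis $B'$, and write $(x,e_v)=(-1)^{f(v)}$. For
$g\in K_{B'}$ we have $gx=\pm x$, so the derivative $f(v+a_g)+f(v)$ is affine.
The vectors $a_g$, $g\in K_{B'}$, form a subspace of codimension $\kappa\leq2$.
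Choose coordinates in which this subspace is spanned by standard basis vectors.
A monomial of $f$ of degree at least 3 would contain one of the corresponding
variables, and the derivative in that variable would not be affine. Therefore
$\deg f\leq2$. So the code of $X$ is contained in $RM(2,m+1)$, and Proposition
\ref{rm} applies.
$\Box$


\section{Transitive configurations and orthogonal spreads}
\label{trans}

In this section we prove the main result.

\begin{theorem}
\label{main}
Let $M$ be a maximal set of mutually unbiased bases in $\mathbb{R}^N$, $N\geq4$, let
$X=M\cup(-M)$, and let $G$ be a subgroup of $\Aut(X)$ which is transitive on the
lines of $X$. Suppose that one of the following conditions holds:

(i) $N$ is a power of 2;

(ii) $G$ has a solvable normal subgroup not contained in $\{\pm I\}$
(for example, $G$ is solvable).

\noindent
Then $N=2^{m+1}$ with $m$ odd, and $X$ is a Kerdock configuration.
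\end{theorem}

By Theorem \ref{elation} it is enough to find an elation. So in the next three
lemmas we assume that $N>16$, that $G$ is transitive on the lines and contains
$-I$, and that {\em $X$ has no elations}. Let $N_2\geq16$ be the largest power of 2
dividing $N$.

Averaging (\ref{formula}) over a subgroup $H$ of $\Aut(X)$ gives
\begin{equation}
\label{average}
\dim{\rm Sym}^H=1+\#\{H\mbox{-orbits on lines}\}-\#\{H\mbox{-orbits on bases}\}.
\end{equation}
In particular $\dim{\rm Sym}^G=1$, so $V$ is an irreducible real $G$-module.

The parity argument in the first lemma is similar to one for Hadamard groups with
cyclic Sylow 2-subgroups \cite{Ito}.

\begin{lemma}
\label{cyclic}
No element $h\in\Aut(X)$ satisfies $h^{N_2}=-I$.
\end{lemma}

{\em Proof}. Such an element has 2-power order, so it leaves a basis $B$ invariant.
The element $h^{N_2/2}$ has square $-I$ and fixes no line. Hence $h$ permutes the
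lines of $B$ in cycles of length $N_2$, and the number of cycles is odd. Take $y$ in
another basis. For a cycle containing $x\in B$ put $a_i=(y,h^ix)=\pm1$. This cycle
contributes
$$\sum_{i=0}^{N_2-1}a_ia_{i-1}$$
to $\sum_{w\in B}(w,y)(w,hy)=r(y,hy)$. Since $a_{-1}=-a_{N_2-1}$, the product of the
$N_2$ terms is $-1$, so their sum is congruent to 2 modulo 4. Therefore
$r(y,hy)\equiv2\pmod4$, contrary to $4\mid r$.
$\Box$

\begin{lemma}
\label{faithful}
$K=\{\pm I\}$. So $G/\{\pm I\}$ acts faithfully on the bases, and each of its
involutions is the image of an element $z$ with $z^2=I$.
\end{lemma}

{\em Proof}. Suppose that $K\neq\{\pm I\}$, and let $T\supseteq K$ be a Sylow
2-subgroup of $\Aut(X)$. There are $Nn$ lines, so $|T|\geq2N_2$. By Lemma
\ref{kernel} c), $K$ has one or three cyclic subgroups of order 4. Hence $T$
normalizes one of them, say $\langle J\rangle$. The centralizer $T_0$ of $J$ in $T$
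has index at most 2.

If $g\in T_0$ and $g^2=I$, then $(gJ)^2=-I$. So $gJ\in K$ by Lemma \ref{trace} c),
hence $g\in K$ and $g=\pm I$. Thus $T_0$ has only one involution and has a central
element of order 4. Therefore $T_0$ is cyclic, and $|T_0|\leq N_2$ by Lemma
\ref{cyclic}.

It follows that $|T|=2N_2$ and $T\neq T_0$. The stabilizer of a line in $\Aut(X)$
then has twice odd order. Since every involution fixes a line, $-I$ is the only
involution of $\Aut(X)$. So $T$ is a generalized quaternion group, and all $N_2$
elements outside $T_0$ have square $-I$. They lie in $K$, which contradicts
$|K|\leq8$.

The last assertion follows from Lemma \ref{trace} c).
$\Box$

\begin{lemma}
\label{solvable}
$G/\{\pm I\}$ has no nontrivial solvable normal subgroup.
\end{lemma}

{\em Proof}. Otherwise it has a nontrivial normal elementary abelian $p$-subgroup.
The orbits of this subgroup on the bases have a common length greater than 1, which
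divides $n$. So $p$ is odd, and the subgroup lifts to an elementary abelian normal
$p$-subgroup $A$ of $G$.

First we show that $A$ is regular on the bases. Decompose $V\otimes\mathbb{C}$ into
the eigenspaces $V_\lambda$ of $A$. As $V$ is irreducible, the trivial character does
not occur, and the characters which occur have a common multiplicity $\mu$. Hence
$\dim{\rm Sym}^A=\mu N/2$.

Let $A$ have $t$ orbits on the bases, and let $A_B$ be the stabilizer of $B$. The
number of $A$-orbits on the lines of the bases in the orbit of $B$ equals the number
of $A_B$-orbits on the lines of $B$. Since $|A_B|$ is odd, this number is
$\dim V^{A_B}$. Only $n/t-1$ nontrivial characters of $A$ are trivial on $A_B$, so
$\dim V^{A_B}\leq\mu(n/t-1)$. Now (\ref{average}) gives
$$\mu(n-1)=\mu N/2\leq1+\mu(n-t)-t,$$
whence $t=1$. Thus $A$ is transitive on the bases, and being abelian and faithful it
is regular. It has $N$ orbits on the lines, so $\mu=2$ by (\ref{average}). Therefore
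each nontrivial character of $A$ occurs twice, and $\chi(a)=-2$ for $1\neq a\in A$.

Let $H$ be the stabilizer in $G$ of a basis $B$. It is transitive on the $N$ lines of
$B$, so it contains an element $z\neq\pm I$ with $z^2=I$. Write $A=A_1\times A_2$,
where $z$ centralizes $A_1$ and inverts $A_2$, and put $n_i=|A_i|$. The
$z$-invariant bases are the $aB$ with $a\in A_1$. We have $n_2>1$ because
$z\notin K$.

Suppose that $n_1=1$. Then $z$ interchanges $V_\lambda$ and $V_{\lambda^{-1}}$, so
$\chi(z)=0$, and (\ref{formula}) gives $\varphi_B(z)=N/2$. But $H/\{\pm I\}$ acts
faithfully on $A$, so the image of $z$ is central in it. Hence $H$ preserves the set
of $N/2$ fixed lines of $z$, a contradiction.

Suppose that $n_1>1$. The element $z$ fixes a line, and $A_1$ commutes with $z$ and
permutes the $z$-invariant bases transitively. So Lemma \ref{trace} b) applies.
Replacing $z$ by $-z$ if necessary, we may assume that each invariant basis has
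exactly $\chi=\chi(z)$ fixed lines. Since $N=2n_1n_2-2$, formula (\ref{formula})
becomes
\begin{equation}
\label{baer}
\chi^2-4=2n_1(\chi-1-n_2).
\end{equation}
For $1\neq a\in A_1$ the element $za$ has no invariant basis, because its square
$a^2$ has none. So (\ref{formula}) gives $\chi(za)^2=4$. On the other hand,
$$\chi(za)=\sum_\lambda\lambda(a)\tau_\lambda,\qquad a\in A_1,$$
where $\lambda$ runs over the characters of $A$ trivial on $A_2$, and $\tau_\lambda$
is the trace of $z$ on $V_\lambda$. These $\lambda$ restrict to the distinct
characters of $A_1$. By Parseval's identity,
$n_1\sum\tau_\lambda^2=\chi^2+4(n_1-1)$. Each $\tau_\lambda$ is $0$ or $\pm2$, so by
(\ref{baer})
$$\chi=\sum_\lambda\tau_\lambda\leq\frac12\sum_\lambda\tau_\lambda^2
=\frac{\chi^2-4}{2n_1}+2=\chi+1-n_2 .$$
This contradicts $n_2>1$.
$\Box$

\medskip

For case (i) we use the following theorem of Hering \cite{Her}. Let $\Gamma$ be a
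finite transitive permutation group of degree greater than 2. Suppose that a point
stabilizer has a normal subgroup $Q$ of even order which is semiregular on the other
points, and let $\Sigma$ be the normal closure of $Q$ in $\Gamma$. Then either
$\Sigma=O(\Sigma)Q$, where $O(\Sigma)$ is the largest normal subgroup of odd order,
or $\Sigma$ is one of the groups $PSL_2(q)$, $Sz(q)$, $PSU_3(q)$, with $q>2$ a power
of 2, in its doubly transitive action of degree $q+1$, $q^2+1$, $q^3+1$,
respectively.

\medskip

{\em Proof of Theorem \ref{main}}. We may assume that $N>16$ and $-I\in G$. Suppose
that there are no elations. Lemma \ref{solvable} excludes case (ii), so let $N$ be a
power of 2.

Let $T$ be a Sylow 2-subgroup of $G$. It leaves some basis invariant, since $n$ is
odd. The stabilizer of a basis is transitive on its $N$ lines. Hence $T$ is
transitive on the lines of every $T$-invariant basis. Choose $z\in T$ whose image is
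a central involution of $T/\{\pm I\}$. Then $z^2=I$ by Lemma \ref{faithful}, so $z$
fixes a line, and $T$ preserves the set of fixed lines of $z$.

Suppose that $z$ fixes lines in two bases. By Lemma \ref{trace} b), it fixes a line
in a $T$-invariant basis. Then it fixes all the lines of this basis, with the same
eigenvalue, so $z=\pm I$, which is false. Hence the fixed lines of $z$ lie in a
single basis $B$. This basis is $T$-invariant, so $z$ is diagonal with respect to
$B$.

Let $D$ be the group of the elements of $G$ which are diagonal with respect to $B$,
and let $d\in D$, $d\neq\pm I$. By Lemma \ref{trace} b), $d$ fixes no line outside
$B$. By Lemmas \ref{trace} d) and \ref{faithful} we have
\begin{equation}
\label{nonzero}
\chi(d)\neq0 .
\end{equation}
Therefore $d$ leaves no other basis invariant. So $Q=D/\{\pm I\}$ satisfies the
hypothesis of Hering's theorem in $\Gamma=G/\{\pm I\}$, acting on the bases.

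If $\Sigma=O(\Sigma)Q$, then $O(\Sigma)\neq1$, because $Q$ is not normal in $\Gamma$.
The group $O(\Sigma)$ is normal in $\Gamma$ and is solvable \cite{Feit}, contrary to
Lemma \ref{solvable}. If $\Sigma=Sz(q)$, then $N=2q^2$ is not a square. So $\Sigma$
is $PSL_2(q)$ with $N=2q$, or $PSU_3(q)$ with $N=2q^3$. In both cases $q\geq8$.

These groups have Schur multipliers of odd order \cite{Atl}. Hence $\Sigma$ lifts to
a normal subgroup of $G$. By Clifford's theorem its irreducible constituents on
$V\otimes\mathbb{C}$ are nontrivial and have a common degree, which divides $N$.
The only nontrivial irreducible character of either group whose degree is a power of
2 is the Steinberg character. (The other degrees for $PSL_2(q)$ are $q\pm1$; for
$PSU_3(q)$ see \cite{Sim}.) The Steinberg character vanishes on involutions, and
this contradicts (\ref{nonzero}).

So $X$ has an elation, and Theorem \ref{elation} completes the proof.
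$\Box$


\section{Shortened codes and association schemes}

In this section we consider the possible values of $N$ for the schemes $Y$, and for
codes with a regular group.

The scheme $Y$ of \cite[Theorems 1 and 4]{Abd} has $N^2/4$ points, three classes and
the second eigenmatrix
$$
Q=\left(\begin{array}{rrrr}
 1 & N-2  & \frac{(N-2)(N-4)}{4} & \frac{N}{2}-1 \\
 1 & -r-2 & r+2                  & -1 \\
 1 & r-2  & -r+2                 & -1 \\
 1 & -2   & -\frac{N}{2}+2       & \frac{N}{2}-1
 \end{array}
 \right),\qquad r=\sqrt N .
$$
We use the following consequences of these parameters, which can be read from the
matrices $B_i$ and $B_1^*$ in \cite{Abd}. The relation $R_0\cup R_3$ is an
equivalence relation with $N/2$ classes of size $N/2$, which we call blocks. The
characteristic vectors of the blocks span the image of $E_0+E_3$. The Krein parameter
$q_{11}^1$ is 0. Finally, $p_{13}^2=(N-2r)/4$, so $r$ is an even integer.

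\begin{theorem}
\label{scheme}
Let $Y$ be any association scheme with the second eigenmatrix $Q$.

a) Either $N=4$ or $16\mid N$.

b) If $Y$ is an abelian (translation) scheme, then $N=2^{m+1}$ with $m$ odd.
\end{theorem}

The proof of a) uses the dual lattice of a spherical design, as in the work of
Bannai, Munemasa and Venkov \cite{Ban}. The proof of b) uses $p$th powers in a group
ring, as in \cite{Blo2}.

\medskip

{\em Proof}. a) Represent the points by vectors $z'\in\mathbb{R}^{N-2}$ with the Gram
matrix $r^{-1}|Y|E_1$. Then
$$\sum z'=0,\qquad \sum z'z'^T=\frac{r^3}{4}I,\qquad \sum z'\otimes z'\otimes z'=0,$$
the last equality being equivalent to $q_{11}^1=0$. Let $\alpha$ be a vector
orthogonal to $\mathbb{R}^{N-2}$ with $(\alpha,\alpha)=r/2$, and identify the points
with the vectors $z=z'+(2/r)\alpha$ of $\mathbb{R}^{N-1}$. Then $(z,\alpha)=1$ and
$(z,z)=r$. Distinct vectors of a block are orthogonal, and vectors from different
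blocks have inner product $\pm1$. The sum of the vectors of a block is $r\alpha$.
Writing $a_\beta=(\alpha,\beta)$, we obtain for all $\beta$, $\gamma$, $\delta$
\begin{eqnarray}
\sum_z(z,\beta)(z,\gamma)&=&\frac{r^3}{4}(\beta,\gamma)+\frac N2a_\beta a_\gamma ,
\label{second}\\
\sum_z(z,\beta)(z,\gamma)(z,\delta)&=&
\frac N2\bigl(a_\beta(\gamma,\delta)+a_\gamma(\beta,\delta)
+a_\delta(\beta,\gamma)\bigr)-r\,a_\beta a_\gamma a_\delta .
\label{third}
\end{eqnarray}

Suppose that $r\equiv2\pmod4$. Let $\mathcal O$ be the ring of rational numbers with
odd denominators, let $L$ be the $\mathcal O$-lattice spanned by the vectors $z$, and
let $L^*$ be its dual. Since $2\alpha\in L$, the lattice
$\Lambda=\{\beta\in L^*\mid a_\beta\in\mathcal O\}$ has index at most 2 in $L^*$.
It contains $L$.

Let $\beta,\gamma\in\Lambda$. By (\ref{second}) we have
$2(\beta,\gamma)\in\mathcal O$. Take $x$, $y$ in different blocks and put
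$\delta=x+y$ in (\ref{third}). As $a_\delta=2$, the right side lies in $2\mathcal O$.
The number $(z,\delta)$ is odd exactly when $z$ lies in the block of $x$ or in the
block of $y$. Hence the sums of $(z,\beta)(z,\gamma)$ over any two blocks are
congruent modulo 2. The number of blocks is even, so the left side of (\ref{second})
lies in $2\mathcal O$. Therefore $(\beta,\gamma)\in\mathcal O$.

Thus $\Lambda\subseteq\Lambda^*$. Since $[\Lambda^*:L]=[L^*:\Lambda]\leq2$, we get
$[L^*:L]\leq4$. So the inner product on $L$ has rank at least $N-3$ modulo 2. But the
Gram matrix of the vectors $z$ has only $N/2$ different rows modulo 2. Hence
$N-3\leq N/2$, and $N=4$.

b) Let $Y$ be a translation scheme on an abelian group $A$, and let $D$ be the set of
the $N-2$ characters of $A$ which span the image of $E_1$. The condition
$q_{11}^1=0$ means that a product of two elements of $D$ never lies in $D$. The sums
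$\sum_{d\in D}d(a)$, $a\in A$, are rational. So $D$ is closed under $d\mapsto d^t$
for $t$ prime to $|A|$.

Consider the element $S=2+\sum_{d\in D}d$ of the integral group ring of the character
group $\widehat A$. Its value at the identity of $A$ is $N$, and its other values are
$0$ and $\pm r$. Hence
$$S^3=NS+4(N-1)\sum_{\lambda\in\widehat A}\lambda .$$
Suppose that an odd prime $p$ divides $N$. We have
$S^p\equiv2+\sum_{d\in D}d^p\pmod p$. If $p=3$, then all $N^2/4$ coefficients of
$S^3$ are nonzero modulo 3, while the right side of this congruence has at most $N-1$
nonzero coefficients. This is impossible. If $p\geq5$, then $S^4\equiv0\pmod p$, so
$S^p\equiv0\pmod p$. The coefficient of the identity shows that $D$ contains an
element $d$ of order $p$. Then $d^2\in D$, a contradiction. So the square $N$ is a
power of 2.
$\Box$

\medskip

For codes the group need not be abelian. By an automorphism of a binary code we mean
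an isometry of the Hamming space which preserves it.

\begin{proposition}
\label{regular}
If a group of automorphisms of a Kerdock-like code of length $N\geq4$ acts regularly
on the codewords, then $N=2^{m+1}$ with $m$ odd.
\end{proposition}

{\em Proof}. The group acts on $X$ and leaves the coordinate basis $B$ invariant.
Suppose that an odd prime $p$ divides $N$. Let $P$ be a Sylow $p$-subgroup, and let
$1\neq g\in P$ have $t$ invariant bases. As $g$ has odd order, each of these bases
has exactly $\chi=\chi(g)$ fixed lines, all with eigenvalue 1, and $\chi(g^2)=\chi$.
So (\ref{formula}) becomes $(\chi-1)(\chi+2-2t)=0$. Since $\chi\equiv N\equiv0\pmod p$,
we get $\chi=2t-2$. If $\chi>0$, then $t\geq2$ and $g$ fixes a codeword, which is
impossible. Hence $P$ is semiregular on the $N$ lines of $B$. But $|P|$ is the
$p$-part of $N^2$, a contradiction.
$\Box$

\medskip
\noindent
{\bf Remarks.}
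(1) The hypotheses of Theorem \ref{main} are satisfied in every dimension $2^{m+1}$
with $m$ odd. The extraspecial group of \cite{Cal} is transitive on the lines of each
basis, and for the Desarguesian orthogonal spread it is normalized by a cyclic group
which is transitive on the bases \cite{Gow}. In these dimensions Theorem \ref{main}
reduces the determination of all transitive configurations to that of the transitive
orthogonal spreads. \\
(2) A transitive configuration which is not a Kerdock configuration would have to
satisfy all of the following conditions. The dimension $N$ is not a power of 2. The
group $\Aut(X)/\{\pm I\}$ acts faithfully on the $N/2+1$ bases. No subgroup of it which
is transitive on the lines has a nontrivial solvable normal subgroup. We have not
excluded this case. \\
(3) Theorem \ref{elation} needs transitivity on the bases. We do not know whether
every Kerdock-like code which is a union of cosets of $RM(1,m+1)$ is a Kerdock code.


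\end{document}
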